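# On Kernel Formulas and Finite-Dimensional Associativity Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use kernel formulas to decide which $n$-component reductions of the extended dispersionless BKP (EdBKP) hierarchy carry a solution of the finite-dimensional WDVV equations, or equivalently a local Hamiltonian structure. For $n\ge5$ this happens exactly when the superpotential has a rational differential with poles at both punctures and no superfluous zeros. For $n=4$ there is one further family of metrics. We prove the corresponding theorem for Whitham hierarchies of any genus and for their Prym versions, under an explicit lower bound on $n$. This is a converse to the constructions of Dubrovin and Krichever. Moreover, for $n$ large compared with $N$, we classify the Hamiltonian structures with a nonlocal tail of length $N$.

## 1. Introduction

The free energy $\mathcal F$ of a dispersionless integrable hierarchy obeys two kinds of equations. Its second derivatives satisfy dispersionless Hirota (dHirota) equations [1, 2], and its third derivatives satisfy the associativity, or WDVV, equations [3]. Boyarsky *et al.* [4] deduced the latter from the former for the dKP and dToda hierarchies. Chen and Tu [5] used the kernel formula of Carroll and Kodama [2] to do the same for Takasaki's EdBKP hierarchy [6]. Their WDVV equations involve infinitely many variables and a nonconstant metric. They asked whether finite-dimensional reductions give finite-dimensional WDVV solutions, and they asked for a Hamiltonian formulation.

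Many positive examples are now known. They include the Hurwitz spaces of Dubrovin [3], the algebraic orbits of Krichever [7], the waterbag models [8, 9], and the even rational superpotentials attached to the EdBKP hierarchy [10, 11, 12]. These form finite-dimensional families, whereas a general $n$-component reduction depends on $n$ functions of one variable [13]. For a general dKP reduction, Gibbons, Lorenzoni and Raimondo [14] wrote the nonlocal tail of the Hamiltonian operator as a contour integral. To our knowledge it has not been determined, even for dKP, when this tail vanishes or becomes a finite sum.

The aim of this work is to supply the converse statements. For EdBKP we find all flat reductions with $n\ge4$, all bi-Hamiltonian ones among them, and all tails that are short compared with $n$ (Theorem 1). The method applies in any genus (Theorems 2 and 3).

We first recall the problem for dKP. A reduction is a solution of the Gibbons–Tsarev system [13]
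$$\partial_ip_j=\frac{u_i}{p_i-p_j},\qquad \partial_iu_j=\frac{2u_iu_j}{(p_i-p_j)^2},\qquad i\ne j,$$
where $\partial_i=\partial/\partial r_i$ and $u_i=\partial_iu$. The metric $\sum u_k\,dr_k^2$ is flat if and only if $\sum_k\partial_k$ annihilates the rotation coefficients $\beta_{ij}=\sqrt{u_iu_j}/(p_i-p_j)^2$. Near each $p_k$, the Löwner equations $\partial_j\lambda=u_j\lambda_p/(p-p_j)$ have a solution $\lambda_k$ with critical value $r_k$. In general these $n$ germs are unrelated. We shall see that for $n\ge3$ flatness forces them to be branches of one function with rational derivative. The reason is that the $\beta_{ij}$ are values of a kernel, and these values determine the configuration $(p_k,u_k)$ infinitesimally, up to Möbius transformations.

In Sec. 2 we derive the reductions of EdBKP from its dHirota equations and state the result. In Sec. 3 we extend the kernel formula to arbitrary curves. Sec. 4 contains the classification and the residue formula, and Sec. 5 some remarks. The appendices treat two exceptional cases.

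## 2. Extended dispersionless BKP hierarchy

### 2.1 Kernel formulas

We label the times $t_a$ by the odd integers, with $x=t_1$. The Lax functions $\mathcal L=p+up^{-1}+\cdots$ and $\bar{\mathcal L}=\bar u_0p+\cdots$ are odd series at $p=\infty$ and $p=0$. Both evolve by $\partial_{t_a}=\{\mathcal B_a,\cdot\,\}$, where $\{p,x\}=1$ and
$$\mathcal B_a=(\mathcal L^a)_{\ge0}\quad(a>0),\qquad \mathcal B_a=(\bar{\mathcal L}^a)_{\le-1}\quad(a<0).$$
Put $y=p^2$. The functions $\phi_a=\partial_p\mathcal B_a$ form a basis of $\mathbb C[y,y^{-1}]$, with $\phi_1=1$ and $\phi_3=3(y+u)$. Subscripts on $\mathcal F$ denote time derivatives, and $u=\mathcal F_{11}$.

Let $\nabla_i=\sum_a z_i^{-|a|}\partial_{t_a}/|a|$, summed either over the positive or over the negative $a$. Put $q_i=z_i-\nabla_i\mathcal F_1$ in the first case and $q_i=-\nabla_i\mathcal F_1$ in the second. For all choices of sign, the kernel formulas and the differentiated dHirota equations of [5, Secs. 3.2 and 4.2] read
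$$\sum_a\frac{z_i^{-|a|}}{|a|}\phi_a(y)=\frac{q_i}{q_i^2-y},\qquad \nabla_1\nabla_2\mathcal F_c=\frac{q_1\nabla_2-q_2\nabla_1}{q_1^2-q_2^2}\,\mathcal F_{1c}.\tag{1}$$
As shown there, they give $\mathcal F_{abc}=\sum_lC^l_{ab}\mathcal F_{1lc}$, where $\phi_a\phi_b=\sum_lC^l_{ab}\phi_l$. Define a linear functional on $\mathbb C[y,y^{-1}]$ by $\varepsilon(\phi_l)=\mathcal F_{11l}$. Using this relation twice, we get
$$\mathcal F_{abc}=\varepsilon(\phi_a\phi_b\phi_c).\tag{2}$$

### 2.2 Solutions of finite rank

In [5] the matrix $(\mathcal F_{1ab})$ is assumed nondegenerate. We consider holomorphic solutions for which it has finite rank $n$, and we work near a generic point.

The kernel of the form $\varepsilon(fh)$ is an ideal of codimension $n$. It is generated by a polynomial $\Pi(y)$ of degree $n$ with $\Pi(0)\ne0$. By (1), the series $Y=q_1^2$ satisfies $dY=\Theta(Y)$, where
$$\Theta(Y)=\sum_c\varepsilon\Big(\frac{2Y\phi_c}{y-Y}\Big)dt_c$$
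is rational in $Y$. Hence, identically in $Y$,
$$d_t\Theta+\Theta\wedge\partial_Y\Theta=0.\tag{3}$$

At a root of $\Pi$ of multiplicity $m$, the form $\Theta$ has a pole of order $m$ with linearly independent polar coefficients. If $m\ge2$, the second term of (3) has a pole of order exactly $2m$, while the first has order at most $m+1$. So the roots $y_1,\dots,y_n$ are simple. (Compare [15] for dKP.) Thus $\varepsilon(f)=\sum\varepsilon_kf(y_k)$ with $\varepsilon_k\ne0$, and
$$\Theta=\sum_k\frac{2Y}{y_k-Y}\,\theta_k,\qquad \theta_k=\varepsilon_k\sum_c\phi_c(y_k)\,dt_c,\qquad du=\sum_k\theta_k .$$

The polar part of (3) at $y_k$ shows that $d\theta_k\wedge\theta_k=0$ and that $dy_k$ is a combination of the $\theta_j$. Hence $\theta_k=u_k\,dr_k$ for some functions $r_k$. The quantities $u$ and $y_k$ depend only on $r$, and $u_k=\partial_ku\neq0$. Equation (3) now says that the vector fields
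$$X_k=\partial_k+\frac{2u_ky}{y_k-y}\,\partial_y\tag{4}$$
commute. These are the Löwner equations of BKP type, cf. [16]. The hierarchy becomes
$$\partial_{t_a}r_k=\phi_a(y_k)\,\partial_xr_k.\tag{5}$$
Each Riemann invariant $r_k$ may be replaced by a function of itself.

### 2.3 Metrics and Hamiltonian structures

The commutativity of (4) gives, for $j\ne k$,
$$\partial_j\log\sqrt{u_k}=\frac{u_j(y_j+y_k)}{(y_j-y_k)^2}=\frac{\partial_j(y_k+u)}{y_j-y_k}.$$
This is Tsarev's equation [17] for the metric of a Hamiltonian operator of (5). Its general solution is $\sum u_k\,dr_k^2/\varphi_k(r_k)$. A change of Riemann invariants brings any such metric to the form
$$\eta=\sum_ku_k\,dr_k^2,\qquad\text{with rotation coefficients}\quad \beta_{jk}=\frac{\sqrt{u_ju_k}\,(y_j+y_k)}{(y_j-y_k)^2}.\tag{6}$$

Put $e=\sum_k\partial_k$. The only curvature components of $\eta$ are nonzero multiples of the $e(\beta_{ij})$. A Hamiltonian operator of Ferapontov's type [18] has the nonlocal tail $\sum_{\alpha=1}^Nw^i_\alpha\,(r_i)_x\,\partial_x^{-1}\,w_\alpha^j\,(r_j)_x$. Here the $w_\alpha$ are the speeds of commuting flows, and $R^{ij}_{ij}=\sum_\alpha w^i_\alpha w^j_\alpha$. With $\psi_i^\alpha$ a constant multiple of $\sqrt{u_i}\,w^i_\alpha$, these conditions are
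$$e(\beta_{ij})=\sum_{\alpha=1}^N\psi^\alpha_i\psi^\alpha_j,\qquad \partial_j\psi^\alpha_i=\beta_{ij}\psi^\alpha_j\qquad(i\ne j).\tag{7}$$
We then say that $\eta$ has a *tail of length $N$*. The case $N=0$ is that of a flat metric, that is, of a local Hamiltonian structure.

By (2), the WDVV equations with the nonconstant metric $\mathcal F_{1ab}$ always hold in the $n$ variables $t_1,t_3,\dots,t_{2n-1}$. They express the associativity of $\mathbb C[y]/(\Pi)$. The WDVV equations with a *constant* metric are much more restrictive. By [3, Lecture 3], $\eta$ and the product with idempotents $\partial_k$ come from such a solution if and only if $\eta$ is flat. No homogeneity is imposed here. In particular, suppose that $\mathcal F_{1ab}$ is itself constant in these $n$ variables. In canonical coordinates $u_k=\varepsilon_k$, so $\mathcal F_{1ab}$ is a flat metric of the form (6).

Let $\lambda_k$ be the solution of $X_1\lambda=\dots=X_n\lambda=0$ that is holomorphic near $y_k$ and equals $r_k$ there. It exists and is unique (Sec. 3.1). We write $d\lambda_k$ for its differential in $y$.

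**Theorem 1.** *Consider a solution of the EdBKP hierarchy of rank $n\ge4$, with any choice of Riemann invariants. The following hold locally on a dense open set.*

*(a) The metric $\eta$ is flat if and only if one of the following holds.*

- *There is a constant $c$ such that, for all $k$,*
$$d\lambda_k=\frac{dy}{y\,\Big(c+\sum_{j=1}^n\dfrac{2u_j}{y-y_j}\Big)}.\tag{8}$$
- *$n=4$ and $d\lambda_k=d\Lambda/G(\Lambda)$ for all $k$. Here $G$ is a quadratic polynomial with constant coefficients, and $\Lambda=\sum_{i=-2}^2a_i(r)y^i$, with $a_{\pm2}\neq0$, is annihilated by the $X_j$.*

*Every differential $\Pi\,dy/(y\tilde\Pi)$, with $\Pi$ square-free of degree $n$ and prime to $y\tilde\Pi$, and $\deg\tilde\Pi\le n$, occurs in (8) at some point of some reduction.*

*(b) There are two linearly independent local Hamiltonian structures if and only if the $X_j$ annihilate a rational function of $y$ that has poles at $0$ and $\infty$, and whose critical points outside its poles are the $y_k$. For $n\ge5$ there are never three.*

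*(c) Let $n\ge15N+25$. Then $\eta$ has a tail of length $N$ if and only if the $d\lambda_k$ are germs of one rational differential of defect at most $N$. The defect is the number of zeros other than the $y_k$, counted with multiplicity, plus the number of points among $0,\infty$ that are not poles.*

## 3. Reductions on algebraic curves

### 3.1 Löwner formalism

Let $C=C_r$ be a holomorphic family of compact Riemann surfaces of genus $g$ over a polydisc with coordinates $r_1,\dots,r_n$. Let $P_1,\dots,P_n$ be disjoint sections and put $P=\sum P_k$. A *Löwner family* consists of the following further data.

1. Commuting vector fields $X_k$ on the total space which project to $\partial_k$. The field $X_k$ is holomorphic except for a simple pole along $P_k$, with nowhere vanishing residue.
2. A double cover $S\to C$ whose branch divisor $R$ consists of $2b$ disjoint sections. These are disjoint from $P$ and tangent to every $X_k$. The cover may be unramified or trivial.
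3. A locally constant Lagrangian subspace $\mathcal A$ of the odd part of $H_1(S,\mathbb C)$, such that odd holomorphic differentials are determined by their $\mathcal A$-periods. The odd $a$-cycles are an example.

For the trivial cover, odd functions and differentials on $S$ are simply functions and differentials on $C$. This is the setting for the reductions of dKP, dToda and the Whitham hierarchy of genus $g$ [7, 19, 20]. The EdBKP hierarchy has $g=0$ and $b=1$, with the cover $p\mapsto y$ and the fields (4).

We need a normal form near $P_k$. Let $z$ be a fibre coordinate vanishing on $P_k$, so that $X_k=\partial_k+(-\rho_k/z+\cdots)\partial_z$. For $j\ne k$, the double pole of $[X_j,X_k]$ must vanish, so $X_j$ is tangent to $P_k$. Therefore these $X_j$ together with $zX_k$ span a regular foliation. It is transversal to $P_k$ and meets $P_k$ along the level sets of $r_k$.

Hence there is a unique first integral $\lambda_k$ equal to $r_k$ on $P_k$. The equation $X_k\lambda_k=0$ gives $\lambda_k=r_k+z^2/(2\rho_k)+\cdots$. Write $\lambda_k=r_k+\zeta_k^2/2$. In the coordinates $(r,\zeta_k)$,
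$$X_j=\partial_j\quad(j\ne k),\qquad X_k=\partial_k-\partial_{\lambda_k},\qquad\text{where }\ \partial_{\lambda_k}:=\zeta_k^{-1}\partial_{\zeta_k}.\tag{9}$$
Every meromorphic first integral near $P_k$ is a function of $\lambda_k$.

### 3.2 Kernel formulas

Choose a lift of each $P_k$ to $S$. For an odd differential $\Omega$, let $\Omega(P_k)$ be the value of $\Omega/d\zeta_k$ there. Let $\Omega_k$ be the odd differential with zero $\mathcal A$-periods whose only poles lie over $P_k$, with principal part $\zeta_k^{-2}d\zeta_k$ at the chosen lift. Put $\beta_{jk}=\Omega_j(P_k)$ for $j\ne k$. Riemann's bilinear relations give $\beta_{jk}=\beta_{kj}$.

Comparing principal parts and $\mathcal A$-periods by means of (9), we obtain Rauch's formula for the Lie derivative,
$$L_{X_k}\Omega_j=\beta_{jk}\,\Omega_k\qquad(j\ne k).\tag{10}$$
At a third point $P_i$ it gives $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$. At $P_k$ write
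$$\Omega_j=(\beta_{jk}+b_1\zeta+b_2\zeta^2+\cdots)\,d\zeta,\qquad \Omega_k=(\zeta^{-2}+b_0+\cdots)\,d\zeta .$$
The constant term of (10) is $\partial_k\beta_{jk}=b_2+b_0\beta_{jk}$. In both cases $\partial_k\beta_{ij}=\operatorname{res}_{P_k}\Omega_i\Omega_j/d\lambda_k$. Therefore
$$e(\beta_{ij})=\xi(\Omega_i\Omega_j),\qquad \xi(Q):=\sum_k\operatorname{res}_{P_k}\frac{Q}{d\lambda_k},\tag{11}$$
where $Q$ is any meromorphic quadratic differential on $C$. For Hurwitz spaces this description of the $\beta_{ij}$ is well known [3, 21].

The Whitham flows are generated by odd differentials $\Omega$ whose singular parts and $\mathcal A$-periods are constant along the $X_k$. As in (10), the functions $H_k=\Omega(P_k)$ satisfy $\partial_jH_k=\beta_{jk}H_j$. From now on $\eta=\sum H_k^2dr_k^2$, for any nowhere vanishing solution $H$ of this system. Tails are defined by (7).

For EdBKP take $\Omega=dp$. Then $\rho_k=2u_ky_k$ and $H_k^2=u_k/2$, and
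$$\Omega_k=-2H_k\,d\Big(\frac{p}{p^2-y_k}\Big)=2H_k\,\frac{y+y_k}{(y-y_k)^2}\,dp.\tag{12}$$
So $\Omega_k$ is the differential of the kernel in (1), and we recover (6) up to a constant factor in $\eta$.

Let $K$ and $T$ be the canonical and tangent bundles of $C$. Let $\kappa$ be the line bundle defining the cover, so that $\kappa^2=\mathcal O(R)$. Odd functions are sections of $\kappa^{-1}$ and odd differentials are sections of $K\kappa$. Thus $\Omega_i\Omega_j\in H^0(K^2(2P+R))$ for $i\neq j$.

Put $M=\kappa^{-1}(P)$, of degree $n-b$. For $f\in H^0(M)$, let $f_k$ be the coefficient of $\zeta_k^{-1}$ in $f$. Since $df$ has no periods, $df=-\sum f_k\Omega_k$. With $\tau_k=\xi(\Omega_k^2)$, formula (11) gives
$$\xi(df\,dh)=\sum_k\tau_kf_kh_k+\sum_{i\ne j}e(\beta_{ij})f_ih_j,\qquad f,h\in H^0(M).\tag{13}$$

### 3.3 From kernels to superpotentials

Suppose that the $d\lambda_k$ are germs of one meromorphic differential $\omega$ on $C$, depending holomorphically on $r$. We then say that they *glue* to $\omega$. Let $\Delta$ be the positive part of the divisor $\operatorname{div}\omega+R-P$. The *defect* of $\omega$ is $\deg\Delta$. Defect zero means that the $P_k$ are the only zeros of $\omega$ and that every branch point is a pole.

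**Lemma 1.** *If the $d\lambda_k$ glue to a differential of defect $N$, then $\eta$ has a tail of length $N$.*

*Proof.* By analytic continuation $L_{X_k}\omega=0$. So each point of $\Delta$ moves along a leaf of the $X_k$. Near such a point choose a first integral $z$ that vanishes there and serves as a fibre coordinate. The coefficients of $\omega$ in $z$ are then constant.

Write $\Omega_j=\sum_{\alpha\ge0}\psi_j^\alpha z^\alpha\,dz$, with an additional factor $z^{-1/2}$ at a branch point. By (10), $\partial_k\psi_j^\alpha=\beta_{jk}\psi^\alpha_k$. By (11) and the residue theorem,
$$e(\beta_{ij})=-\sum_{\Delta}\operatorname{res}\frac{\Omega_i\Omega_j}{\omega}.$$
A point of multiplicity $m$ in $\Delta$ contributes a constant symmetric form in $\psi^0,\dots,\psi^{m-1}$. Diagonalizing these forms gives (7). ∎

The next lemma goes in the opposite direction. Let $E$ be an effective combination of disjoint sections, each of which is contained in or disjoint from $P\cup R$. Let $E'$ be the reduced sum of those disjoint from $P\cup R$.

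**Lemma 2.** *Suppose that $\xi$ vanishes on $H^0(K^2(2P+R-E))$ for all $r$.*

*(i) On each $C_r$ there is a meromorphic vector field $v$ with the following property. The order of $v-\partial_{\lambda_k}$ at $P_k$, and the order of $v$ at every other point, is at least the multiplicity of that point in $2P+R-E$.*

*(ii) Assume also that $2n+2b+2g-4>\deg(E+E')$. Then $v$ depends holomorphically on $r$ and commutes with all the $X_k$. Near $P_k$ we have $v=\varphi_k(\lambda_k)\,\partial_{\lambda_k}$, where $\varphi_k\equiv1$ if $P_k$ is not contained in $E$.*

*Proof.* The germs $\partial_{\lambda_k}$ define a class in $H^1(T(E-2P-R))$. Under Serre duality this class is the functional $\xi$, so it vanishes. This is (i).

Under the assumption in (ii), $T(E-2P-R)$ has negative degree. So $v$ is the unique solution of a linear system with holomorphic coefficients, and it is holomorphic in $r$.

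The field $[X_k,v]$ is tangent to the fibres. By (9), $X_k$ commutes with every $\partial_{\lambda_j}$. Bracketing with $X_k$ does not lower orders along $R$ or along $P_j$, $j\neq k$. It lowers them by at most two along $P_k$, and by at most one along $E'$. Hence $[X_k,v]$ is a section of $T(E+E'-2P+2P_k-R)$. This bundle has negative degree, so $[X_k,v]=0$.

It follows that $v\lambda_k$ is a first integral, that is, a function $\varphi_k(\lambda_k)$. If $P_k$ is not in $E$, then (i) gives $\varphi_k(r_k)=1$ for all $r$. ∎

## 4. Associativity equations and Hamiltonian structures

### 4.1 From WDVV to Abelian integrals

**Theorem 2.** *Let $n\ge\max(4g+b+3,\ 2g+6b-1)$. The metric $\eta$ of a Löwner family is flat if and only if the $d\lambda_k$ glue to a meromorphic differential of defect zero.*

The bound is $n\ge3$ for dKP, dToda and the genus-zero Whitham hierarchy, and $n\ge5$ for EdBKP. The appendices show that both are sharp.

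*Proof.* Sufficiency is Lemma 1. Assume that $\eta$ is flat. Then (13) becomes
$$\xi(df\,dh)=\sum_k\tau_kf_kh_k.\tag{14}$$

**(1)** Let $I_2(M)$ be the space of symmetric tensors $\sum_\mu f^\mu\otimes h^\mu$ in $H^0(M)^{\otimes2}$ with $\sum f^\mu h^\mu=0$. Write $f=\sigma\hat f$, where $\sigma$ is a local generator of $M$. For such a tensor $\sum\hat f^\mu\hat h^\mu=0$, and therefore
$$\sum df^\mu\,dh^\mu=\sigma^2\sum d\hat f^\mu\,d\hat h^\mu .$$
Up to a constant, the right side is the second Gaussian map
$$I_2(M)\to H^0(K^2M^2)=H^0(K^2(2P-R)).$$
By a theorem of Bertram, Ein and Lazarsfeld [22, Theorem 1.7], this map is surjective when $\deg M\ge4g+3$. That holds here.

The leading coefficient of $\sum f^\mu h^\mu=0$ at $P_k$ is $\sum_\mu f^\mu_kh^\mu_k=0$. So (14) shows that $\xi$ vanishes on $H^0(K^2(2P-R))$. By Lemma 2(i) with $E=2R$, there is $v\in H^0(T(P+R))$ with
$$v-\partial_{\lambda_k}=O(\zeta_k^2)\,\partial_{\zeta_k}\quad\text{at each }P_k .$$

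**(2)** We show that $v$ vanishes on $R$. At $P_k$ we have $df\,dh=(f_kh_k\zeta_k^{-4}+O(\zeta_k^{-2}))\,d\zeta_k^2$. So the residue of $(v-\partial_{\lambda_k})\,df\,dh$ is a multiple of $f_kh_k$.

At a branch point, with coordinate $z$ on $C$, write
$$v=(v_0z^{-1}+v_1+\cdots)\,\partial_z,\qquad f=\sqrt z\,(f^{(0)}+f^{(1)}z+\cdots),$$
and similarly for $h$. The residue theorem for $v\,df\,dh$, together with (14), gives numbers $\tau'_k$ such that
$$\sum_k\tau_k'f_kh_k+\sum_{R}\Big[\tfrac34v_0\big(f^{(0)}h^{(1)}+f^{(1)}h^{(0)}\big)+\tfrac14v_1f^{(0)}h^{(0)}\Big]=0 .$$

The left side is a linear function of the restriction of $fh\in H^0(M^2)$ to the divisor $P+2R$. The products $fh$ span $H^0(M^2)$ by Castelnuovo's theorem, since $\deg M\ge2g+1$. The restriction of $H^0(M^2)$ to $P+2R$ is onto, since
$$\deg M^2(-P-2R)=n-6b\ge2g-1 .$$
Hence all the coefficients vanish. In particular $v_0=v_1=0$ at every branch point.

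**(3)** The residue theorem now shows that $\xi$ vanishes on all of $H^0(K^2(2P+R))$. Lemma 2(ii) with $E=0$ gives $v=\partial_{\lambda_k}$ near every $P_k$. Thus the $d\lambda_k$ glue to $\omega=1/v$. Its defect is zero because $v\in H^0(T(P-R))$. ∎

Since $L_{X_k}\omega=0$, the periods and residues of $\omega$ are constant.

Every $\omega$ of defect zero with simple zeros $P_k$ does occur, by the usual cutting construction. A primitive $\lambda$ of $\omega$ represents a neighbourhood of $P_k$ as a double cover of a disc. Replace it by the double cover of the same disc branched at a nearby point $r_k$. Let $X_k$ be the derivative in $r_k$ that fixes $\lambda$ in these neighbourhoods and fixes the points outside them. This is a Löwner family whose $d\lambda_k$ glue with defect zero.

### 4.2 Bi-Hamiltonian reductions

Let $\mathfrak g$ be the space of families $v\in H^0(T(P-R))$ that commute with all the $X_k$. Near $P_k$ such a field has the form $\varphi_k(\lambda_k)\partial_{\lambda_k}$. Apply Theorem 2 in the Riemann invariants $\int dr_k/\varphi_k$. It shows that the flat contravariant metrics $\varphi_k(r_k)/H_k^2$ correspond exactly to the nonzero elements of $\mathfrak g$.

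**Corollary.** *In the range of Theorem 2, and near a generic point, there are at most three linearly independent local Hamiltonian structures. There are at least two if and only if there is a first integral $\Lambda$, meromorphic on $C$, which has poles on $R$ and whose critical points outside its poles are the $P_k$. There are three if and only if, in addition, $R=\emptyset$ and all poles of $\Lambda$ are simple.*

*Proof.* The local form at the $P_k$ shows that $\mathfrak g$ is closed under brackets. An element of $\mathfrak g$ is determined by its restriction to one fibre, so $\dim\mathfrak g<\infty$. By Lie's classification of finite-dimensional algebras of vector fields on a line, $\dim\mathfrak g\le3$.

If $\dim\mathfrak g\ge2$, the same classification gives $v_0,v_1\in\mathfrak g$ with $[v_0,v_1]=v_0\ne0$. The ratio $\Lambda=v_1/v_0$ is a meromorphic first integral. Moreover $v_0=\partial_\Lambda$, and $\mathfrak g$ lies in the span of $\partial_\Lambda$, $\Lambda\partial_\Lambda$ and $\Lambda^2\partial_\Lambda$.

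The stated conditions on $\Lambda$ say exactly that $\partial_\Lambda\in\mathfrak g$. At a pole of $\Lambda$ of order $m$, the field $\Lambda\partial_\Lambda$ has order $1$ and the field $\Lambda^2\partial_\Lambda$ has order $1-m$. So the first lies in $\mathfrak g$ whenever $\partial_\Lambda$ does. The second does so exactly when, in addition, all poles are simple and $R=\emptyset$. ∎

A semisimple Frobenius manifold with an Euler field has a second flat metric, its intersection form [3]. In the range of Theorem 2, such a manifold can therefore arise from a Löwner family only if that family is a Hurwitz space.

### 4.3 Nonlocal structures

**Theorem 3.** *Let $n\ge15N+44g+22b+3$. Then, locally on a dense open set, $\eta$ has a tail of length $N$ if and only if the $d\lambda_k$ glue to a meromorphic differential of defect at most $N$.*

*Proof.* Sufficiency is Lemma 1, since a tail may be padded with zeros. Assume (7) and put $m=3N+8g+4b$. The argument below applies to any open set, so we may shrink the base freely.

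**(1) The functional $\xi$ is supported on a divisor of degree $m$.** Fix $r$ and put $\psi^\alpha(f)=\sum_k\psi_k^\alpha f_k$. By (13) there are numbers $\tau''_k$ with
$$\xi(df\,dh)=\sum_k\tau''_kf_kh_k+\sum_\alpha\psi^\alpha(f)\psi^\alpha(h).\tag{15}$$
Choose an effective divisor $A$ of degree $g+1$ disjoint from $P\cup R$, and a nonconstant function $\chi\in H^0(\mathcal O(A))$. Put $L=M(-2A)$. For $f,h\in H^0(L)$ we have the identity
$$d(\chi^2f)\,dh-2\,d(\chi f)\,d(\chi h)+df\,d(\chi^2h)=-2fh\,(d\chi)^2 .$$
Apply (15) to the left side. The terms with $\tau''_k$ cancel. Let $W\subset H^0(L)$ be defined by the $3N$ equations
$$\psi^\alpha(f)=\psi^\alpha(\chi f)=\psi^\alpha(\chi^2f)=0 .$$
Then $\xi$ vanishes on $(d\chi)^2\cdot W\cdot H^0(L)$.

The bound on $n$ gives $\deg L-3N\ge2g+1$, so $\dim W\ge g+2$. Let $E_0$ be the base divisor of $W$. The bundle $L(-E_0)$ has more than $g$ independent sections, so it is nonspecial. Riemann–Roch then gives $\deg E_0\le3N$.

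We use Green's $H^0$ lemma [23, Theorem 4.e.1]. It states that if $W\subset H^0(L')$ has no base points and $h^1(L\otimes L'^{-1})\le\dim W-2$, then $W\cdot H^0(L)=H^0(L\otimes L')$. It applies with $L'=L(-E_0)$, because $h^1(\mathcal O(E_0))\le g$.

Let $Z$ be the zero divisor of $d\chi\in H^0(K(2A))$, which has degree $4g$. We conclude that $\xi$ vanishes on $H^0(K^2(2P+R-E))$, where
$$E=2R+2Z+E_0,\qquad \deg E\le m .$$

The pairs $(r,E)$ with $\deg E=m$ and with this vanishing property form an analytic subset of the relative symmetric product. This subset maps onto the base, so it has a holomorphic section over some open set. After shrinking, $E$ is as in Lemma 2. Since $n\ge m+3$, part (ii) of that lemma applies.

We obtain a field $v$ equal to $\varphi_k(\lambda_k)\partial_{\lambda_k}$ near $P_k$. Let $I$ be the set of $i$ with $\varphi_i\not\equiv1$. We may assume that $\varphi_i(r_i)\ne1,\infty$ for $i\in I$. Let $\Delta$ be the polar divisor, away from $P$, of $v$ as a section of $T(-R)$. Then
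$$\Delta'=\Delta+\sum_{i\in I}P_i\le E,\qquad s:=\deg\Delta'\le m .$$

**(2) We have $s\le N$.** For distinct $j,l\notin I$, the residue theorem gives
$$e(\beta_{jl})=\sum_{i\in I}\big(1-\varphi_i(r_i)\big)\beta_{ji}\beta_{li}-\sum_\Delta\operatorname{res}\,v\,\Omega_j\Omega_l.\tag{16}$$
The right side is a nondegenerate symmetric form on the $s$-dimensional space $H^0(K\kappa|_{\Delta'})$, evaluated on the restrictions of $\Omega_j$ and $\Omega_l$.

Put $\nu=2m+2g+b+1$. Since $n\ge m+2\nu$, we can choose disjoint sets $J$ and $J'$ of $\nu$ indices outside $I$. We have $\nu-b-2s>2g-2$. So sections $f$ of $\kappa^{-1}(\sum_{j\in J}P_j)$ have arbitrary restrictions to $2\Delta'$, and their differentials have arbitrary restrictions to $\Delta'$. These differentials are combinations of the $\Omega_j$, $j\in J$. Hence these $\Omega_j$ span $H^0(K\kappa|_{\Delta'})$. The same holds for $J'$.

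By (16), the matrix $(e(\beta_{jl}))_{j\in J,\,l\in J'}$ therefore has rank $s$. Its column space contains the vector $(\beta_{ji})_{j\in J}$ for every $i\in I$. By (7), this column space lies in the span $\Psi\subset\mathbb C^J$ of the $N$ vectors $(\psi_j^\alpha)_{j\in J}$. Thus $s\le N$.

**(3) The set $I$ is empty.** Suppose that $i\in I$. We may assume that $\Psi$ has constant dimension. Since $\partial_i\psi^\alpha_j=\beta_{ji}\psi_i^\alpha$ and $(\beta_{ji})_{j\in J}\in\Psi$, the sections of $\Psi$ are preserved by $\partial_i$. So the $N+1$ vectors $(\partial_i^{\,d}\beta_{ji})_{j\in J}$, $0\le d\le N$, are linearly dependent.

By (9), $\partial_i^{\,d}\beta_{ji}=(L_{X_i}^d\Omega_i)(P_j)$, and $L^d_{X_i}\Omega_i$ has a pole of order exactly $2d+2$ at $P_i$. The dependence thus produces a nonzero section of $K\kappa((2N+2)P_i)$ with at least $\nu$ zeros. But this bundle has degree $2g+b+2N<\nu$, a contradiction.

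Hence the $d\lambda_k$ glue to $\omega=1/v$, whose defect is $\deg\Delta=s\le N$. ∎

### 4.4 Associative algebra and residue formula

We return to EdBKP and complete the proof of Theorem 1. Part (c) is Theorem 3 with $g=0$ and $b=1$.

For part (a), a field $v\in H^0(T(P-R))$ equal to $\partial_{\lambda_k}$ near each $y_k$ has residue $\rho_k=2u_ky_k$ there. So
$$v=y\Big(c+\sum_j\frac{2u_j}{y-y_j}\Big)\partial_y ,$$
and the leading term of $[X_k,v]=0$ at infinity gives $\partial_kc=0$. Thus defect zero is equivalent to (8). The criterion in (a) follows from Theorem 2 for $n\ge5$ and from Appendix A for $n=4$.

Part (b) is the Corollary when $n\ge5$. For $n=4$, either all flat metrics have defect zero and the same proof applies, or the function $\Lambda$ in (a) is a rational first integral of the required kind.

It remains to realize a given differential $\Pi\,dy/(y\tilde\Pi)$. It has defect zero, so Sec. 4.1 places it in a Löwner family. Normalize $y$ so that $R=\{0,\infty\}$ and so that its leading coefficient at $\infty$ is constant along the $X_k$. Then the $X_k$ have the form (4). Choose odd formal first integrals $\mathcal L=p+\cdots$ at $\infty$ and $\bar{\mathcal L}=\bar u_0p+\cdots$ at $0$. Projecting the equations $X_k\mathcal L^a=0$ and $X_k\bar{\mathcal L}^a=0$ gives
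$$\partial_k\mathcal B_a=u_k\,p\,\frac{\phi_a(y)-\phi_a(y_k)}{y-y_k}.$$
With this identity, (5) implies the Lax equations. The identity also gives $L_{X_k}d\mathcal B_a=\phi_a(y_k)H_k\Omega_k$, so the flows (5) commute. The hodograph method [17] supplies solutions with all $\partial_xr_k\ne0$, and these have rank $n$. Theorem 1 is proved. ∎

In the flat case let $\lambda_y\,dy$ be the glued differential. The rational functions
$$\partial_k\lambda=\frac{2u_ky}{y-y_k}\,\lambda_y$$
take the value $\delta_{jk}$ at $y_j$. So they represent the idempotents of $\mathbb C[y]/(\Pi)$. Let $\mathsf F$ be the prepotential and let $\partial,\partial',\partial''$ be flat vector fields. Since $\lambda_{yy}(y_k)=1/(2u_ky_k)$, we obtain
$$\eta(\partial,\partial')=\sum_k\operatorname{res}_{y_k}\frac{\partial\lambda\;\partial'\lambda}{2y\lambda_y}\,dy,\qquad \partial\partial'\partial''\mathsf F=\sum_k\operatorname{res}_{y_k}\frac{\partial\lambda\;\partial'\lambda\;\partial''\lambda}{2y\lambda_y}\,dy .$$
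These are the usual Landau–Ginzburg formulas. By Theorem 1, they account for every WDVV solution carried by a reduction of EdBKP with $n\ge4$, always with $\lambda_y$ rational. The choice $\tilde\Pi=y$ gives the model of type $D_n$.

## 5. Concluding remarks

We have used kernel formulas to pass from the associativity equations back to the superpotential. Above explicit bounds on $n$, flatness forces the superpotential to be an Abelian integral, and a second flat metric forces it to be single-valued. The length of a short nonlocal tail counts the additional zeros of its differential.

Three points remain open. Firstly, for EdBKP with $n=2$ or $3$ condition (8) is still sufficient, but we have not determined all flat metrics. Secondly, we do not claim that the bound in Theorem 3, or the bound in Theorem 2 outside the two cases treated in the appendices, is optimal. Thirdly, we assumed that no $P_k$ is a branch point. This is automatic for EdBKP, where $\Pi(0)\ne0$. It excludes the reductions of type $B_n$ of the one-component dBKP hierarchy, which need a separate local analysis.

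## Appendix A. Four components for EdBKP

Let $g=0$, $b=1$ and $n=4$, and let $\eta$ be flat. Step (1) of Theorem 2 applies, because $\deg M=3$. Lemma 2(ii) applies with $E=2R$, because $6>4$. So the $\partial_{\lambda_k}$ are germs of one field $v(y)\partial_y$ that commutes with the $X_k$. Its only poles outside $P$ are given by
$$v=\pi_0y^{-1}+3\pi_1+O(y)\quad(y\to0),\qquad v=\pi_4y^3+3\pi_3y^2+O(y)\quad(y\to\infty).$$
Put $\Phi=\pi_4y^2+\pi_3y+\pi_1y^{-1}+\pi_0y^{-2}$. By (11) and (12), $e(\beta_{ij})$ is a nonzero multiple of
$$(\operatorname{res}_0+\operatorname{res}_\infty)\,\frac{v\,(y+y_i)(y+y_j)\,dy}{y(y-y_i)^2(y-y_j)^2}=-3\,\frac{\Phi(y_i)-\Phi(y_j)}{y_i-y_j}.\tag{17}$$

If $\Phi\equiv0$, the defect is zero. Otherwise, by flatness, there is a $\pi_2(r)$ such that $\Phi+\pi_2$ has the four nonzero roots $y_k$. Then $\pi_0\pi_4\ne0$. The differential $\varpi=4(\Phi+\pi_2)\,dy/y$ has simple zeros at the $y_k$ and no other zeros.

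We use two expansions. If $\Lambda=a_2y^2+a_1y+\cdots$ at $\infty$, then
$$\Lambda^2/\Lambda_y=\tfrac12a_2y^3+\tfrac34a_1y^2+O(y).\tag{18}$$
If $\Lambda=a_{-2}y^{-2}+a_{-1}y^{-1}+\cdots$ at $0$, then
$$\Lambda^2/\Lambda_y=-\tfrac12a_{-2}y^{-1}-\tfrac34a_{-1}+O(y).\tag{19}$$

Near $\infty$, the function $\Lambda_\infty=-1/\int_\infty^y dy/v$ is a first integral with a double pole, and $v=\Lambda_\infty^2/\partial_y\Lambda_\infty$. By (18), $\varpi-d\Lambda_\infty$ has at most a simple pole at $\infty$. By (19), the analogous statement holds at $0$.

So $L_{X_k}\varpi$ has at most simple poles at $0$ and $\infty$. By (9) it is regular at $P_k$ and vanishes at the other $P_j$. Hence $L_{X_k}\varpi=0$.

It follows that
$$G_0=\varpi(v),\qquad G_1=dG_0/\varpi,\qquad G_2=dG_1/\varpi$$
are rational first integrals. They are regular at the $P_k$, because a first integral that is regular at $P_k$ is a holomorphic function of $\lambda_k$. At $0$ and $\infty$ their poles have order $4$, $2$ and $0$ respectively. Thus $G_2$ is a nonzero constant. The first integral $\Lambda=G_1/G_2$ is a Laurent polynomial with $d\Lambda=\varpi$. Finally $v\,\partial_y=G_0\,\partial_\Lambda$, and $G_0$ is quadratic in $\Lambda$. This is the second case of Theorem 1(a).

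Conversely, let $v=G(\Lambda)/\Lambda_y$ with $G$ quadratic. By (18) and (19), $\Phi$ is a multiple of $y\Lambda_y$, which vanishes at every $y_k$. By (17) the metric is flat, although its defect is $4$. This reduction is therefore tri-Hamiltonian. For tri-Hamiltonian Egorov systems in general, see [24].

## Appendix B. Two components for dKP

Take the trivial cover, $\Lambda=p^3+3up+w$ and $\omega=d\Lambda/\Lambda^2$. The defect is $2$, since $\omega$ has a double zero at infinity. The differential $\Omega_1\Omega_2/\omega$ is a multiple of
$$\frac{\Lambda^2\,dp}{(p^2+u)^3}=\big(1+O(p^{-2})\big)\,dp ,$$
which has no residue at infinity. By (11) the metric is flat, so Theorem 2 fails for $n=2$. This metric is an instance of Nutku's third Hamiltonian structure of gas dynamics [25].
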